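\documentclass[12pt]{amsart}
\usepackage{amssymb,times,fullpage}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

\begin{document}

\title{Two short proofs about recursion operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We simplify the proofs of two theorems of Bande and Kotschick. Their criterion for simultaneous isotopies of symplectic
forms is obtained from a single substitution, under weaker hypotheses. Their theorem that closed hyperholomorphic symplectic
manifolds need not be K\"ahler is proved with a different example, a quaternionic version of the Kodaira--Thurston manifold.
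Its symplectic forms have constant coefficients and its first Betti number is five, so that no theory of nilmanifolds is needed.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Thurston~\cite{T}, an odd first Betti number has been the most familiar reason for a closed symplectic
manifold not to be K\"ahler. In this note we show that it also accounts for the difference between hyper-K\"ahler geometry
and its symplectic counterpart, which Bande and Kotschick~\cite{BK} defined by means of recursion operators.

Let $\omega$ and $\eta$ be two-forms on a manifold $M$, with $\eta$ non-degenerate. Their recursion operator is the
endomorphism $A$ of $TM$ determined by
\begin{equation}\label{eq:A}
\omega(X,Y) \ = \ \eta(AX,Y) \ .
\end{equation}
Two principal results about these operators are proved in~\cite{BK}. The first, Theorem~1 there, extends Moser's
theorem~\cite{M} to pairs of symplectic forms. The second, Theorem~15, gives triples of symplectic forms whose recursion
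operators are complex structures, on closed manifolds that carry no K\"ahler structure at all. We prove both in full, without
using any result of~\cite{BK}.

Section~\ref{s:Moser} treats the isotopy theorem. Here the original proof is already short, and the gain is modest: we still
use Moser's method, but one substitution gives both implications, and two hypotheses can be dropped. The substantial
simplification is in Section~\ref{s:triples}. The proof of the second theorem in~\cite{BK} starts from a nilpotent Lie algebra
due to Dotti and Fino, obtains a lattice from Malcev's criterion, checks by calculation that three given forms are closed and
have the required recursion operators, and concludes with the theorem of Benson and Gordon~\cite{BG} that K\"ahler
nilmanifolds are tori. We divide $\bH^2$ by translations and one shear instead. The forms are then closed because they are
constant, and their recursion operators are multiplications by $-\qi$, $-\qj$ and $-\qk$. The only fact from K\"ahler geometry
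that we use is that the first Betti number of a closed K\"ahler manifold is even. In Subsection~\ref{ss:final} we explain what
the construction owes to earlier work.

\section{Isotopies of pairs of forms}\label{s:Moser}

All families in this section depend smoothly on $t\in[0,1]$, and isotopies start at the identity. Moser's method encodes an
isotopy by a family of one-forms. We apply this encoding to just one of the two given families, and read off the effect on
the other.

\begin{theorem}\label{t:Moser}
Let $\omega_t$ and $\eta_t$ be families of closed two-forms on a closed manifold $M$, with $\eta_t$ non-degenerate, and let
$A_t$ be their recursion operator. The isotopies $\varphi_t$ satisfying $\varphi_t^*\eta_t=\eta_0$ and
$\varphi_t^*\omega_t=\omega_0$ are in bijection with the families of one-forms $\beta_t$ satisfying
$$
\dot\eta_t=d\beta_t \qquad\text{and}\qquad \dot\omega_t=d(\beta_t\circ A_t) \ .
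$$
\end{theorem}
\begin{proof}
Since $M$ is closed and $\eta_t$ is non-degenerate, arbitrary isotopies $\varphi_t$ correspond bijectively to their generating
vector fields $X_t$, and these to arbitrary families of one-forms $\beta_t=\eta_t(\,\cdot\,,X_t)$. By~\eqref{eq:A} we have
$\omega_t(\,\cdot\,,X_t)=\beta_t\circ A_t$. Cartan's formula therefore reads
$$
\frac{d}{dt}\varphi_t^*\eta_t=\varphi_t^*\big(\dot\eta_t-d\beta_t\big) \ , \qquad
\frac{d}{dt}\varphi_t^*\omega_t=\varphi_t^*\big(\dot\omega_t-d(\beta_t\circ A_t)\big) \ .
$$
Both pullbacks are constant in $t$ exactly when both brackets vanish.
\end{proof}

Theorem~1 of~\cite{BK} is the existence statement in the case where $\omega_t$ is also non-degenerate and $A_t=A$ does not
depend on $t$. The primitive of $\dot\omega_t$ called $\alpha_t$ there is our $\beta_t\circ A$.

\section{Triples of forms without K\"ahler structures}\label{s:triples}

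The following notion was introduced in~\cite{BK}.
\begin{definition}
A hyperholomorphic symplectic structure consists of three symplectic forms on one manifold, such that the recursion operator
of any two of them has square $-Id$.
\end{definition}
The K\"ahler forms of a hyper-K\"ahler metric are such a triple, and in real dimension four there are no other
examples~\cite[Corollary~12]{BK}. We now show that the situation is different in all higher dimensions divisible by four.

\subsection{A quaternionic shear}

We give the quaternions $\bH$ their Euclidean inner product $\langle a,b\rangle=\operatorname{Re}(\bar ab)$, for which left
and right multiplications by imaginary quaternions are skew-symmetric. Let
$$
\Lambda_0=\bZ\qi+\bZ\qj+\bZ\qk \ , \qquad \Lambda=\bZ+\Lambda_0 \ .
$$
The last sentence of the next theorem is Theorem~15 of~\cite{BK}, the complex dimension being $2n$.

\begin{theorem}\label{t:nonK}
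For every $n\geq 2$ there is a closed manifold of real dimension $4n$ and first Betti number $4n-3$ which has a hyperholomorphic
symplectic structure. In particular, for every $n\geq 2$ some closed hyperholomorphic symplectic $4n$-manifold admits no
K\"ahler structure.
\end{theorem}
\begin{proof}
On $\bH^2$ consider the non-degenerate symmetric bilinear form
$$
h\big((x,y),(x',y')\big)=\langle x,y'\rangle+\langle y,x'\rangle \ .
$$
Right multiplication by $q\in\{\qi,\qj,\qk\}$ is invertible and skew-symmetric for $h$, so
$$
\omega_q(X,Y)=h(Xq,Y)
$$
is a symplectic form with constant coefficients. As $\omega_p(X,Y)=\omega_q(Xpq^{-1},Y)$, the recursion operator of two of
these forms is right multiplication by $pq^{-1}$. For $p\neq q$ this is one of $\pm\qi,\pm\qj,\pm\qk$, and has square $-1$.
So the $\omega_q$ are a translation-invariant hyperholomorphic symplectic structure.

They are also invariant under the affine map
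$$
\sigma(x,y)=(x+1,\,y+\qi x) \ .
$$
Indeed, its linear part $L(x,y)=(x,y+\qi x)$ commutes with right multiplications, and it preserves the quadratic form
$2\langle x,y\rangle$ of $h$ because $\langle x,\qi x\rangle=0$.

Dividing $\bH^2$ by the translation group $\Lambda_0\times\Lambda\cong\bZ^7$ gives $\bR\times T^7$, with $\operatorname{Re}x$ as
the coordinate on $\bR$. Since $L$ maps $\Lambda_0\times\Lambda$ onto itself, $\sigma$ induces a diffeomorphism of
$\bR\times T^7$, and this increases the first coordinate by one. Hence
$$
M=(\bR\times T^7)/\langle\sigma\rangle
$$
is a closed eight-manifold, to which the $\omega_q$ descend. Its fundamental group is $(\Lambda_0\times\Lambda)\rtimes_L\bZ$,
whose abelianization is the sum of $\bZ$ and the cokernel of $L-Id$ on $\Lambda_0\times\Lambda$. The image of $L-Id$ is
$0\times\qi\Lambda_0$, of rank three, so
$$
b_1(M)=1+7-3=5 \ .
$$

On $T^4=\bH/\Lambda$ the forms $\langle Xq,Y\rangle$ again have right multiplications by $pq^{-1}$ as their recursion operators.
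Adding the forms on the factors thus gives a hyperholomorphic symplectic structure on $M\times(T^4)^{n-2}$, and this manifold
has first Betti number $5+4(n-2)=4n-3$. It has no K\"ahler structure, since by the Hodge decomposition the first Betti number
of a closed K\"ahler manifold is even; see~\cite[Chapter~0, Section~7]{GH}.
\end{proof}

\begin{remark}
The argument shows that these manifolds are not even homotopy equivalent to closed K\"ahler manifolds. Note also that the
recursion operators are constant in the affine charts, so that their integrability is visible without the Newlander--Nirenberg
theorem.
\end{remark}

\begin{remark}
The pseudo-Riemannian metric which~\cite[Proposition~11]{BK} attaches to the triple on $M$ is $-h$. It is flat, of signature
$(4,4)$. On each factor $T^4$ we may reverse the signs of all three forms without changing the recursion operators. In this way
every signature $(4k,4l)$ with $k,l\geq 1$ is realized by a flat example with odd first Betti number.
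\end{remark}

\subsection{Concluding comments}\label{ss:final}

The idea of combining a shear with the parity of $b_1$ is Thurston's~\cite{T}, and his manifold was already known as a complex
surface to Kodaira~\cite{K}. If one replaces $\bH$ by $\bC$ and $\Lambda_0$ by $\bZ\qi$ in the construction of $M$, one gets
exactly this manifold, with $b_1=1+3-1=3$. Over $\bH$ the shear acts by left multiplication, and so leaves all three right
multiplications intact.

As the mapping torus of a unipotent automorphism of $T^7$, our $M$ is a nilmanifold, although the proof makes no use of this.
It is not the nilmanifold of~\cite{BK}, which has $b_1=6$ and therefore cannot be excluded by parity. Neither the Lie algebra of
$M$ nor the existence of a hypercomplex structure on it is new. Eight-dimensional hypercomplex nilpotent Lie algebras were
classified by Dotti and Fino~\cite{DF}. The one occurring here is the case $\mu=0$, $B=0$, $v_0\neq 0$ of Theorem~3.2 of
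Andrada and Barberis~\cite{AB}, who also study compact quotients and prove that the Obata connection is flat. The work of Conti
and Gil-Garc\'ia~\cite{CG} gives a pseudo-K\"ahler metric for each complex structure on a nilpotent almost abelian Lie algebra.
For other constructions of indefinite hyper-K\"ahler metrics see~\cite{AC,BS,KO}. Our contribution is the observation that the
constant form $h$ provides all three symplectic forms on this manifold at once, and that this makes Theorem~\ref{t:nonK} as
elementary as Thurston's example.

\end{document}
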